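# The optimal order of the arity of absorbing and near-unanimity polymorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb A$ be an $n$-element relational structure whose relations have arity at most $m$. Barto and Bulín proved that every Jónsson absorbing subuniverse of its polymorphism algebra is absorbing, with a witness of arity at most $\frac12(2m-2)^{3^n}+1$. We prove that, for $m\ge3$, one polymorphism of arity $(2m)^{3\cdot 2^n}$ witnesses all these absorptions. This matches Zhuk's lower bound up to an absolute constant in the exponent. Thus the worst-case minimal arity of absorbing polymorphisms, and of near-unanimity polymorphisms, is $m^{\Theta(2^n)}$, uniformly in $n,m\geq 2$.

## 1. Introduction

Let $\mathbb A$ be a relational structure on a finite set $A$. A relation on $A$, possibly empty, is *invariant* if all idempotent polymorphisms of $\mathbb A$ preserve it. A *subuniverse* is an invariant subset of $A$.

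A subuniverse $B$ is *absorbing* if some idempotent polymorphism, called a *witness*, takes a value in $B$ whenever at most one of its arguments lies outside $B$. Adding dummy variables to a witness gives a witness. A *near-unanimity (NU)* polymorphism is a common witness, of arity at least 3, for all singletons.

A *chain* is a sequence $d_0,\dots,d_r$ of idempotent ternary polymorphisms such that
$$d_0(x,y,z)=x,\qquad d_i(x,y,y)=d_{i+1}(x,x,y)\quad(i<r),\qquad d_r(x,y,z)=z.$$
A subuniverse $B$ is *Jónsson absorbing* if some chain satisfies $d_i(B,A,B)\subseteq B$ for all $i$. Every absorbing subuniverse is Jónsson absorbing: given a witness $f$, take the operations $f(z,\dots,z,y,x,\dots,x)$, preceded by $x$ and followed by $z$.

Consider all $n$-element structures with relations of arity at most $m$. Let $\operatorname{ab}(n,m)$ be the least $k$ such that every absorbing subuniverse of such a structure has a $k$-ary witness. Let $\operatorname{nu}(n,m)$ be the least $k$ such that every such structure with an NU polymorphism has one of arity $k$.

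### Previous results

Barto [1] and Zhuk [7] independently bounded $\operatorname{nu}(n,m)$. Barto and Bulín [2], extending [1] and [5], proved that Jónsson absorption implies absorption in this setting, with a witness of arity at most
$$\tfrac12(2m-2)^{3^n}+1. \tag{1}$$
To my knowledge, (1) is the best previous upper bound for both $\operatorname{ab}$ and $\operatorname{nu}$. For the NU statement, see [3, Theorem 1.1].

The best previous lower bounds are due to Zhuk [7], with a simplified construction by Barto and Draganov [3, Theorem 1.2]:
$$\operatorname{nu}(n,m)>(m-1)^{2^{n-2}}\quad(m\ge3,\ n\ge2),\qquad \operatorname{nu}(n,2)>2^{2^{n-3}}\quad(n\ge3). \tag{2}$$
As noted in [2], these examples also apply to absorption. The logarithms of the bounds (1) and (2) differ by a factor of order $(3/2)^n$.

### New results

**Theorem 1.** Let $\mathbb A$ have $n$ elements and relations of arity at most $m$, where $m\geq3$. There is an idempotent polymorphism of arity
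$$(2m)^{3\cdot 2^n}$$
that is a witness for every Jónsson absorbing subuniverse.

Binary structures are covered by taking $m=3$. If the polymorphism algebra generates a congruence distributive variety, then it has directed Jónsson terms [6], so all singletons are Jónsson absorbing. In that case the polymorphism in Theorem 1 is an NU operation.

A small modification of the construction in [3] also nearly doubles the exponent in the lower bound for absorption.

**Theorem 2.** For $n\geq2$ and $m\geq3$, we have $\operatorname{ab}(n,m)>(m-1)^{2^{n-1}-1}$.

**Corollary 3.** For $n,m\geq2$, both $\log\operatorname{ab}(n,m)$ and $\log\operatorname{nu}(n,m)$ are $\Theta(2^n\log m)$, with absolute implied constants.

The best constant in the exponent is not determined here.

### Method

As in [2, 7], the absence of a $\kappa$-ary witness yields a tree-shaped obstruction with $\kappa$ distinguished leaves. Sections 2 and 3 contain this known part of the argument, with proofs.

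The exponent $3^n$ in (1) comes from labelling the nodes of the tree by pairs of disjoint subsets of $A$. In Sections 4–6 we use pairs $(G,h)$ instead, where $G$ is a subuniverse and $h\notin G$ is a single element. There can be $n2^{n-1}$ such pairs. To remove the factor $n$, we use the chain to assign a score to each element of $G$. Under a closure condition, elements of nonpositive score can be deleted at almost no cost. An antisymmetry property of the score shows that fewer than $3\cdot2^n$ pairs have at most one such element. The size of the tree is then bounded in terms of these pairs.

## 2. Preliminaries

Until the end of Section 6, fix $\mathbb A$ as in Theorem 1. Singletons and equality relations are invariant, and invariant relations are closed under primitive positive definitions.

One chain serves all Jónsson absorbing subuniverses [4]. Indeed, given chains $(d_i)$ and $(d'_j)$, the operations $d_i(x,d'_j(x,y,z),z)$, in lexicographic order, form a chain. It serves every subuniverse served by either of the two. Fix a common chain $d_0,\dots,d_r$, and put
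$$t_i(x,y)=d_i(x,x,y)\qquad(0\le i\le r).$$
Then $t_0(x,y)=x$, $t_r(x,y)=y$, and $d_i(x,y,y)=t_{i+1}(x,y)$ for $i<r$.

For invariant relations $P\subseteq Q$, write $P\lhd Q$ if $d_i(P,Q,P)\subseteq P$ for all $i$. This property is preserved by projecting both relations, and by intersecting both with an invariant relation. For binary relations, $P\lhd Q$ and $P'\lhd Q'$ imply $P\circ P'\lhd Q\circ Q'$. We compose relations from left to right.

We view a binary relation $P$ as a digraph. We write $P^k$ for its $k$-fold composition, and $P[X]$ and $P^{-1}[X]$ for the sets of successors and predecessors of elements of $X$. Closed walks have positive length. We put $\Delta_C=\{(c,c):c\in C\}$.

Parts (b) and (c) of the next lemma are versions of the connectivity lemma and the loop lemma of [2].

**Lemma 4.** Let $P\lhd Q$ be binary relations.

**(a)** If $(a,a),(b,b)\in P$ and $(a,b)\in Q$, then there is a $P$-walk from $a$ to $b$.

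**(b)** If $G,H\subseteq A$ are disjoint, $G=P^{-1}[G]$ and $H\subseteq P[H]$, then $Q\cap(H\times G)=\emptyset$.

**(c)** If $\Delta_C\subseteq Q\subseteq C^2$ for a subuniverse $C$, and $P$ has a closed walk, then $P$ has a loop.

*Proof.* (a) Applying $d_i$ to $(a,a),(a,b),(b,b)$ gives $(t_i(a,b),t_{i+1}(a,b))\in P$ for $i<r$.

(b) Suppose $(h,g)\in Q\cap(H\times G)$. Walking backwards along $P$ from $h$ inside $H$, we reach a closed $P$-walk in $H$. Walking forwards from $g$ inside $G$, we reach a closed $P$-walk in $G$. So there is a $Q$-walk from the first closed walk to the second. Prolong it along the second until its length $k$ is a multiple of the lengths of both closed walks.

Its endpoints $a\in H$ and $b\in G$ satisfy $(a,a),(b,b)\in P^k$ and $(a,b)\in Q^k$. By (a), there is a $P$-walk from $a$ to $b$. Since $P^{-1}[G]=G$, this gives $a\in G$, a contradiction.

(c) We use induction on $|C|$, the case $|C|=1$ being trivial. For $|C|>1$, it suffices to find a proper subuniverse of $C$ containing a closed $P$-walk, and to restrict $P$ and $Q$ to it.

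Let $b_0,\dots,b_k=b_0$ be a closed $P$-walk, and consider the subuniverses $E_j=P^j[\{b_0\}]$, with $E_0=\{b_0\}$. Every $b_l$ has a loop in $P^k$. Also $(b_0,b_l)\in Q^k$, because $Q\supseteq P\cup\Delta_C$. By (a), for large $q$ the set $E_{qk}$ contains every $b_l$. If $E_{qk}\neq C$, we are done.

Otherwise take the least $j$ with $E_j=C$. Then $E_{j-1}$ is nonempty and proper, and each of its elements has a predecessor in it. So it contains a closed $P$-walk. ∎

## 3. Reduction to trees

An *instance* consists of finitely many variables and finitely many constraints, each given by an invariant relation of arity at most $m$. A *solution* is an assignment satisfying all constraints.

A *test* is a pair $(x,B)$, where $x$ is a variable and $B\lhd A$. A solution $s$ *passes* this test if $s(x)\in B$. Tests are not constraints: a solution may fail them. If $\mathcal S$ is the set of solutions and $\mathcal S'$ is the set of solutions passing some given tests, then
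$$\mathcal S'\lhd\mathcal S. \tag{3}$$

An instance with a list of $\kappa$ tests is *critical* if no solution passes all tests but, for each $i$, some solution passes all tests except the $i$th.

**Lemma 5.** Let $\mathcal T_1,\dots,\mathcal T_\kappa$ be finite lists of tests on an instance. Suppose that no solution passes all these tests but, for every $i$, some solution passes all tests in the lists $\mathcal T_j$ with $j\neq i$. Then we can obtain a critical instance by adding unary constraints and keeping one test from each list.

*Proof.* Discard tests one at a time, as long as it remains impossible to pass all remaining tests. By hypothesis, no list becomes empty. Keep one remaining test from each list, and turn the other remaining tests into constraints. The result is critical because no further test could be discarded. ∎

The next lemma is a form of the characterization of absorption by essential relations [4].

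**Lemma 6.** Let $\mathcal B$ be a family of Jónsson absorbing subuniverses with no common witness of arity $\kappa\geq2$. Then there is a critical instance with $\kappa$ tests, all using sets from $\mathcal B$.

*Proof.* Take $A^\kappa$ as the set of variables. Using the relations of $\mathbb A$ and singletons, impose the constraints saying that an assignment $A^\kappa\to A$ is an idempotent polymorphism. Let $\mathcal T_i$ consist of the tests $(\bar a,B)$ such that $B\in\mathcal B$ and $a_j\in B$ for all $j\ne i$.

A solution passing all tests would be a common witness. The $i$th projection passes all tests in $\mathcal T_j$ for $j\neq i$. Apply Lemma 5. ∎

A *critical tree* is a critical instance whose variables are the nodes of a rooted tree, with the following properties.

* The tests are placed on distinct leaves, called *terminals*.
* Each non-terminal node has at most $m-1$ children and carries one constraint. The scope of this constraint is the node together with its children.
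* There are no other constraints.

The cutting construction in the next proof is Zhuk's [7], as adapted to absorption in [2].

**Proposition 7.** If there is a critical instance with $\kappa$ tests, then there is a critical tree with $\kappa$ terminals.

*Proof.* The *incidence multigraph* $\Gamma$ of an instance has the variables and constraints as vertices. It has one edge for each occurrence of a variable in a constraint. In a critical instance, some connected component has no solution passing its own tests. By criticality, this component contains all the tests. So we may assume that $\Gamma$ is connected.

*Cutting an edge.* Let $e$ be an edge that is not a bridge, corresponding to an occurrence of a variable $y$. Let $C$ be the set of values of $y$ in solutions. Replace this one occurrence of $y$ by a new variable $y'$, and add the constraints $C(y)$ and $C(y')$.

Let $Q$ consist of the pairs $(s(y),s(y'))$ for solutions $s$ of the modified instance. Define $P$ in the same way from the solutions passing all tests. Then $P\lhd Q$ by (3), and $\Delta_C\subseteq Q\subseteq C^2$. By criticality, $P$ has no loop. By Lemma 4(c), it has no closed walk, and hence no walk of length $n$.

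Take $n$ copies of the modified instance, and identify $y'$ in each copy with $y$ in the next. No solution passes all copies of all tests, since it would give a $P$-walk of length $n$. On the other hand, any solution of the original instance can be repeated in all copies. So Lemma 5 applies, with $\mathcal T_i$ consisting of the copies of the $i$th test.

We obtain a critical instance in which each of the $\kappa$ tests is placed in one of the copies. Its incidence multigraph consists of $n$ copies of the connected graph $\Gamma-e$, joined in a row by copies of $e$, together with pendant trees.

*Removing cycles.* A *piece* is a connected component of the graph obtained by deleting all bridges. Its *size* is its number of edges. Contracting the pieces gives a tree. The *route* between two vertices is the sequence of pieces on the corresponding path in this tree, including both ends. Every walk between the two vertices meets every piece on their route.

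Choose a base vertex $o$, and let $x_1,\dots,x_\kappa$ be the tested variables. Let $q$ be the largest size of a piece on the routes from $o$ to the $x_i$. Let $\gamma$ be the total number of occurrences of pieces of size $q$ on these $\kappa$ routes. Choose a connected critical instance with $\kappa$ tests and a base vertex so that $(q,\gamma)$ is lexicographically least.

Suppose $q>0$. On a route containing a piece of size $q$, let $\Pi$ be the first such piece. Cut an edge $e$ of $\Pi$, and take the first copy of $o$ as the new base vertex. Each new piece is a copy of an old piece other than $\Pi$, or a subgraph of a copy of $\Pi-e$, or a single vertex.

Suppose the $i$th test is placed in copy $j$. We can walk to it from the new base vertex as follows.

1. Go from $o$ to $\Pi-e$ in the first copy, along the old route.
2. Pass through copies of the connected graph $\Pi-e$, and copies of $e$, to copy $j$.
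3. In copy $j$, return to $o$ along the old route. Then follow the old route to $x_i$, avoiding $e$.

By the choice of $\Pi$, every piece of size at least $q$ met by this walk is the $j$th copy of a piece other than $\Pi$ on the old route to $x_i$. Hence $(q,\gamma)$ has decreased, a contradiction.

So $q=0$. The paths from $o$ to the $x_i$ therefore form a tree $T$, and every edge incident with a vertex of $T$ is a bridge. Each component of $\Gamma-V(T)$ contains no tests and is attached to $T$ by a single edge. Its constraints can be replaced by one invariant unary constraint on the variable of that edge. After these replacements, the incidence multigraph is a tree.

*Normalization.* Move each test to a new variable, tied to the old one by an equality constraint. Root the tree at an untested variable. Each constraint now has one parent variable and at most $m-1$ child variables.

If an untested variable has no child constraint, give it the trivial unary constraint $A$. If it has several, replace it by a binary tree of copies tied by ternary equality constraints, and attach one of the child constraints to each bottom copy. This is allowed because $m\geq3$. The result is a critical tree. ∎

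By Lemma 6 and Proposition 7, Theorem 1 follows from the next statement. Its proof occupies Sections 4–6.

**Proposition 8.** A critical tree has at most $(2m)^{3(2^n-1)}$ terminals.

## 4. States and scores

A *state* is a pair $w=(G,h)$, where $G$ is a possibly empty subuniverse and $h\in A\setminus G$. We call $h$ its *head*. The *score* of an element $g\in G$ is
$$\sigma_w(g)=\bigl|\{i:t_i(g,h)\notin G\}\bigr|+\bigl|\{i:t_i(h,g)\notin G\}\bigr|-(r+1),$$
where $i$ ranges over $0,\dots,r$.

An *arrow* $(G,h)\to(G',h')$ is a pair of binary relations $P\lhd Q$ such that
$$(h,h')\in P\qquad\text{and}\qquad G=P^{-1}[G'].$$
A *mark* of this arrow is an element $g'\in G'$ with $(h,g')\in Q$. The score of a mark is its score in the target state. Arrows compose, by composing the relations $P$ and the relations $Q$.

**Lemma 9.** Let $(P,Q)$ be an arrow from $w=(G,h)$ to $w'=(G',h')$, and let $(g,g')\in P\cap(G\times G')$. Then $\sigma_{w'}(g')\geq\sigma_w(g)$. If $g'$ is a mark of the arrow, the inequality is strict.

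*Proof.* If $(a,a')\in P$ and $a\notin G$, then $a'\notin G'$. The pairs $(t_i(g,h),t_i(g',h'))$ and $(t_i(h,g),t_i(h',g'))$ lie in $P$. Hence each of the two index sets defining $\sigma_w(g)$ is contained in the corresponding set for $\sigma_{w'}(g')$.

Now suppose $(h,g')\in Q$. Since $t_0(g,h)\in G$ and $t_r(g,h)\notin G$, there is $i<r$ with $t_i(g,h)\in G$ and $t_{i+1}(g,h)\notin G$. Applying $d_i$ to $(g,g'),(h,g'),(h,h')$ gives
$$\bigl(t_{i+1}(g,h),\,t_i(g',h')\bigr)\in P.$$
Thus $t_i(g',h')\notin G'$, and the first index set has gained the index $i$. ∎

If some arrow on a path of arrows has a mark, then so does the composite arrow. Indeed, the condition $G=P^{-1}[G']$ lets us follow the mark forwards along the subsequent relations $P$. By Lemma 4(b) with $H=\{h\}$, an arrow from a state to itself has no mark. Consequently, the marked arrows on any path have distinct targets, so their number is bounded.

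Call an arrow *good* if it has a mark of score at least $0$, and *strong* if it has a mark of score at least $1$. Define

* $\lambda(w)$ as the maximum number of good arrows on a path ending at $w$;
* $\rho(w)$ as the maximum number of strong arrows on a path ending at $w$.

Both functions are nondecreasing along arrows. Moreover, $\lambda$ strictly increases along good arrows, and $\rho$ strictly increases along strong arrows.

An element $c\in G$ is *removable* from $w=(G,h)$ if
$$(G\cup\{h\})\setminus\{c\}\ \text{ is a subuniverse}\qquad\text{and}\qquad\sigma_w(c)\leq0.$$
In that case $G\setminus\{c\}$ is an intersection of subuniverses, so $w-c:=(G\setminus\{c\},h)$ is a state.

**Lemma 10.** If $c$ is removable from $w$, then
$$\rho(w)=\rho(w-c)\qquad\text{and}\qquad\lambda(w-c)\leq\lambda(w)\leq\lambda(w-c)+1.$$

*Proof.* Write $w=(G,h)$ and $E=(G\cup\{h\})\setminus\{c\}$. Then $(\Delta_E,\Delta_E)$ is an arrow $w-c\to w$. So $\rho(w-c)\leq\rho(w)$ and $\lambda(w-c)\leq\lambda(w)$.

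For the other inequalities, take a path $w_0\to\dots\to w_\ell=w$, with states $w_i=(G_i,h_i)$ and arrows $(P_i,Q_i):w_{i-1}\to w_i$. For each good arrow, choose a mark $g_i\in G_i$ of maximum score. Put
$$G'_\ell=G\setminus\{c\},\qquad G'_{i-1}=P_i^{-1}[G'_i].$$
Then $G'_i\subseteq G_i$, and the same pairs $(P_i,Q_i)$ form a path through the states $(G'_i,h_i)$, ending at $w-c$.

If $g_i\in G'_i$, then $g_i$ is still a mark on the new path. Its score has not decreased, since $G'_i\subseteq G_i$.

If $g_i\notin G'_i$, call the index $i$ *lost*. In this case $(g_i,c)\in P_{i+1}\circ\dots\circ P_\ell$, where the empty composition is equality. Lemma 9 gives $\sigma_{w_i}(g_i)\leq\sigma_w(c)\leq0$. So the index of a strong arrow is never lost, and $\rho(w)\leq\rho(w-c)$.

Suppose that two indices $i<j$ are lost. Then the walk through $h_i,\dots,h_{j-1},g_j$, continued to $c$, shows that $c$ is a mark of the composite arrow $w_i\to w$. The strict case of Lemma 9 gives
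$$\sigma_w(c)>\sigma_{w_i}(g_i)\geq0,$$
a contradiction. Thus at most one index is lost, and $\lambda(w)\leq\lambda(w-c)+1$. ∎

## 5. Counting states

Call a state *basic* if it has at most one removable element.

**Lemma 11.** There are at most $3(2^n-1)$ basic states.

*Proof.* We show that each nonempty $X\subseteq A$ equals $G\cup\{h\}$ for at most three basic states $(G,h)$. Suppose instead that $w_h=(X\setminus\{h\},h)$ is a basic state for each $h$ in a four-element set $K\subseteq X$.

Let $h,h'\in K$ be distinct, and choose a third element $h''\in K$. The subuniverse $X\setminus\{h''\}$ contains $h$ and $h'$. So all $2(r+1)$ values $t_i(h,h')$ and $t_i(h',h)$ lie in $X$. Each of them lies outside at most one of the sets $X\setminus\{h\}$ and $X\setminus\{h'\}$. Therefore
$$\sigma_{w_h}(h')+\sigma_{w_{h'}}(h)\leq0.$$
Both of these sets are subuniverses. Hence $h'$ is removable from $w_h$, or $h$ is removable from $w_{h'}$.

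Since $K$ has six pairs, the numbers of removable elements of the four states sum to at least six. This is impossible for four basic states. ∎

Suppose that distinct elements $c,c'$ are removable from $w=(G,h)$. Then $c'$ is removable from $w-c$. Indeed, $(G\cup\{h\})\setminus\{c,c'\}$ is an intersection of subuniverses. The score of $c'$ is unchanged, because the values $t_i(c',h)$ and $t_i(h,c')$ lie in the subuniverse $(G\cup\{h\})\setminus\{c\}$.

By induction on $|G|$, it follows that deleting removable elements until none remain leads to a unique state. We call it the *core* of $w$. For a core $z=(G_z,h)$, put
$$U_z=\bigcup\{G\setminus G_z:\ (G,h)\text{ is a state with core }z\}.$$

At least $1+|U_z|$ basic states have core $z$. One of them is $z$. For each $c\in U_z$, take a state $(G,h)$ with core $z$ and $c\in G$, with $G$ minimal. By minimality, no element other than $c$ is removable. Since this state is not $z$, the element $c$ is removable. So the state is basic, and different elements $c$ give different states.

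Define *layer $j$* to be the set of states $w$ with $\rho(w)=j$. By Lemma 10, every state lies in the same layer as its core. Put
$$W_j=\sum_{z\text{ a core in layer }j}(1+|U_z|).$$
By Lemma 11 and the preceding paragraph,
$$\sum_jW_j\leq3(2^n-1). \tag{4}$$

**Lemma 12.** For every $j$, the following hold.

**(a)** As $w=(G,h)$ ranges over layer $j$, the pair $(\lambda(w),h)$ takes at most $W_j$ values.

**(b)** There are at most $2^{W_j}-1$ pairs $(G,H)$ such that $H\neq\emptyset$ and $(G,h)$ lies in layer $j$ for every $h\in H$.

*Proof.* (a) All states with core $z$ have the same head. By Lemma 10, their values of $\lambda$ lie between $\lambda(z)$ and $\lambda(z)+|U_z|$.

(b) Such a pair is determined by the nonempty set of states $\{(G,h):h\in H\}$. These states have distinct heads, and hence distinct cores. At most $2^{|U_z|}$ states have core $z$. Taking the product over the cores in layer $j$, the number of pairs is at most
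$$\prod_z\bigl(1+2^{|U_z|}\bigr)-1\leq2^{W_j}-1.\qquad∎$$

## 6. Counting terminals

Fix a critical tree. For each terminal $x$, fix a solution $s_x$ passing all tests except the one at $x$.

The *subtree of $v$* consists of $v$ and its descendants, with the constraints and tests they carry. Let $L_v$ be its set of terminals. Let $G_v$ be the set of values taken at $v$ by solutions of this subtree that pass all its tests. Then $G_v$ is a subuniverse, and
$$s_x(v)\in G_v\iff x\notin L_v. \tag{5}$$
Indeed, if $x\notin L_v$, then $s_x$ passes all tests in the subtree. If $x\in L_v$ and $s_x(v)\in G_v$, we could change $s_x$ on the subtree to obtain a solution passing all tests.

For $x\in L_v$, we therefore have a state
$$w(v,x)=(G_v,s_x(v)).$$
We abbreviate its values of $\lambda$ and $\rho$ to $\lambda(v,x)$ and $\rho(v,x)$.

Let $v$ lie in the subtree of $u$. Delete the subtree of $v$ from the subtree of $u$, but keep the variable $v$ itself. Let $Q_{uv}$ consist of the pairs $(s(u),s(v))$ for solutions $s$ of what remains. Define $P_{uv}$ in the same way from the solutions passing the tests in $L_u\setminus L_v$.

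Then $P_{uv}\lhd Q_{uv}$ by (3), and $G_u=P_{uv}^{-1}[G_v]$. The pair $(s_x(u),s_x(v))$ lies in $Q_{uv}$ for every terminal $x$, and in $P_{uv}$ if $x\in L_v$. In particular,
$$(P_{uv},Q_{uv})\ \text{ is an arrow }\ w(u,x)\to w(v,x)\qquad\text{for every }x\in L_v. \tag{6}$$

**Lemma 13.** Let $v_1,v_2$ be nodes in the subtree of $u$ whose own subtrees are disjoint. Let $x_1\in L_{v_1}$ and $x_2\in L_{v_2}$ satisfy $s_{x_1}(u)=s_{x_2}(u)$. If $\rho(v_k,x_k)=\rho(u,x_k)$ for both $k=1,2$, then $\lambda(v_k,x_k)>\lambda(u,x_k)$ for both $k=1,2$.

*Proof.* Put $w_k=w(v_k,x_k)$ and $h_k=s_{x_k}(v_k)$, and let
$$g_1=s_{x_2}(v_1),\qquad g_2=s_{x_1}(v_2).$$
By (5) and the equality of the two solutions at $u$, the element $g_k$ is a mark of the arrow $w(u,x_k)\to w_k$ given by (6).

Let $t$ be a binary idempotent polymorphism. The solution $t(s_{x_1},s_{x_2})$ passes every test except possibly those at $x_1$ and $x_2$. If its values at $v_1$ and $v_2$ lay in $G_{v_1}$ and $G_{v_2}$ respectively, we could change it on both subtrees to pass all tests. Hence
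$$t(h_1,g_1)\notin G_{v_1}\qquad\text{or}\qquad t(g_2,h_2)\notin G_{v_2}.$$
Apply this to $t_i(x,y)$ and to $t_i(y,x)$, for all $i$. Summing gives
$$\sigma_{w_1}(g_1)+\sigma_{w_2}(g_2)\geq0.$$
By hypothesis, neither arrow is strong, so both scores are at most $0$. Thus both scores equal $0$, and both arrows are good. ∎

*Proof of Proposition 8.* For $j\geq0$, put
$$N_j=\max\Bigl(1,\ \max_v\bigl|\{x\in L_v:\rho(v,x)\geq j\}\bigr|\Bigr).$$
The number of terminals is at most $N_0$, and $N_j=1$ for large $j$. By (4), it suffices to prove
$$N_j\leq(2m)^{W_j}N_{j+1}. \tag{7}$$

Fix $j$ and a node $u$. Put $W=W_j$ and
$$Z=\{x\in L_u:\rho(u,x)=j\}.$$
We shall show that
$$|Z|\leq m^W(2^W-1)N_{j+1}. \tag{8}$$
At most $N_{j+1}$ terminals $x\in L_u$ have $\rho(u,x)>j$, so (8) implies (7). We may assume $Z\neq\emptyset$.

For $v$ in the subtree of $u$, put
$$Z_v=\{x\in Z\cap L_v:\rho(v,x)=j\}.$$
By (6), $\rho(v,x)$ does not decrease as $v$ moves down towards $x$. Hence $Z_{v'}\subseteq Z_v$ whenever $v'$ is a descendant of $v$, and
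$$|(Z\cap L_v)\setminus Z_v|\leq N_{j+1}. \tag{9}$$
Call $v$ *live* if $Z_v\neq\emptyset$. The live nodes form a tree rooted at $u$. An *end* is a live node with no live child.

**Step 1: there are at most $m^{W-1}$ ends.**

For each end $v$, choose one terminal in $Z_v$. Let $Y$ be the set of chosen terminals. Distinct ends have disjoint subtrees, so $|Y|$ is the number of ends. If $v$ is live and $x\in Y\cap L_v$, then the end for which $x$ was chosen lies in the subtree of $v$. Consequently,
$$Y\cap L_v\subseteq Z_v\qquad\text{for every live }v. \tag{10}$$

Put
$$a_k=\max_{v\text{ live}}\bigl|\{x\in Y\cap L_v:\lambda(v,x)\geq k\}\bigr|.$$
Let $e_k$ be the number of distinct heads of the states $w$ in layer $j$ with $\lambda(w)=k$. Lemma 12(a) says that $\sum_ke_k\leq W$.

Fix a live node $v$. Partition the terminals $x\in Y\cap L_v$ with $\lambda(v,x)=k$ according to the value $s_x(v)$. By (10), there are at most $e_k$ classes.

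Consider a class with at least two members, and let $v^*$ be their lowest common ancestor. The class is distributed among the subtrees of at least two, and at most $m-1$, children of $v^*$. The subtree of an end contains only one member of $Y$, so the ends for these terminals lie strictly below $v^*$. Thus all the children involved are live.

Take a member $x$ of the class, lying in the subtree of a child $v'$, and take another member in the subtree of a different child. By (10), Lemma 13 applies to these two terminals, with $v$ in the role of $u$. It gives $\lambda(v',x)\geq k+1$. Hence the class has at most $(m-1)a_{k+1}$ members.

We conclude that
$$a_k\leq a_{k+1}+e_k\max\bigl(1,(m-1)a_{k+1}\bigr).$$
For the largest $k$ with $a_k>0$, this gives $a_k\leq e_k\leq m^{e_k-1}$. For every smaller $k$, it gives
$$a_k\leq\bigl(1+(m-1)e_k\bigr)a_{k+1}\leq m^{e_k}a_{k+1}.$$
Therefore $|Y|=a_0\leq m^{W-1}$.

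**Step 2: counting along a path.**

Assign each $x\in Z$ to the lowest node $v$ with $x\in Z_v$. We claim that at most $m(2^W-1)N_{j+1}$ terminals are assigned to the nodes of any one path from $u$ to an end.

Label each node $v$ of such a path by $(G_v,H_v)$, where
$$H_v=\{s_x(v):x\in Z_v\}.$$
By Lemma 12(b), there are at most $2^W-1$ labels. We can partition the nodes of the path into at most $2^W-1$ intervals, each having the same label at its first and last node. To do so, start at the first node, go to the last occurrence of its label, and repeat from the next node.

Consider one interval, with first node $v$, last node $v'$, and common label $(G,H)$. The sets $G$ and $H$ are disjoint by (5), and $G=P_{vv'}^{-1}[G]$. Every element of $H=H_{v'}$ has the form $s_x(v')$ with $x\in Z_{v'}\subseteq Z_v$. It therefore has the $P_{vv'}$-predecessor $s_x(v)\in H$. By Lemma 4(b),
$$Q_{vv'}\cap(H\times G)=\emptyset.$$
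A terminal $x\in Z_v\setminus L_{v'}$ would give the pair $(s_x(v),s_x(v'))$ in this intersection. Hence $Z_v\subseteq L_{v'}$.

It follows that every terminal assigned to a node of the interval other than $v'$ lies in $(Z\cap L_{v'})\setminus Z_{v'}$. By (9), there are at most $N_{j+1}$ such terminals.

If $v'$ is a terminal, then at most one terminal is assigned to $v'$. Otherwise, every terminal assigned to $v'$ lies in $(Z\cap L_{v''})\setminus Z_{v''}$ for some child $v''$ of $v'$. In either case, at most $(m-1)N_{j+1}$ terminals are assigned to $v'$.

Each interval thus receives at most $mN_{j+1}$ terminals, which proves the claim.

Every live node lies on a path from $u$ to an end. Multiplying the bounds from the two steps gives (8). This proves Proposition 8, and with it Theorem 1. ∎

## 7. Lower bounds

*Proof of Theorem 2.* We use the relations and the threshold operation of [3], which go back to [7]. The change is that the absorbing set is the complement of a point.

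Put $M=m-1$ and $D=2^{n-1}-1$. Let
$$A=\{a,0,1,\dots,n-2\},\qquad B=A\setminus\{a\},$$
and put $A_i=\{a,0,\dots,i-1\}$ for $0\leq i\leq n-1$. The structure has the unary relation $B$ and, for each $i\in B$, the $m$-ary relation
$$S_i=\Bigl(\bigl(A_i\times\{a,i\}^M\bigr)\setminus\{(a,i,\dots,i)\}\Bigr)\cup\{(j,\dots,j):j\in B,\ j>i\}.$$

*The set $B$ is absorbing.* For a tuple $\bar x$ of length $M^D+1$, let $\nu_i(\bar x)$ be the number of its entries in $A_i$. Define $f(\bar x)$ as the largest $i\in B$ with
$$\nu_{i+1}(\bar x)>M^{2^i}\nu_i(\bar x),$$
and put $f(\bar x)=a$ if there is no such $i$.

If $f(\bar x)=i\in B$, then $i$ occurs in $\bar x$. If $f(\bar x)=a$, then $M^D+1=\nu_{n-1}(\bar x)\leq M^D\nu_0(\bar x)$, so $a$ occurs at least twice. Thus $f$ always returns one of its arguments, and it is a witness for $B$ provided it preserves every $S_i$.

Take a matrix with rows $\bar x,\bar y_1,\dots,\bar y_M$ and columns in $S_i$. For $j>i$, all rows have the same value of $\nu_j$. So applying $f$ to the rows gives either $(j,\dots,j)$ with $j>i$, or a tuple in $A_i\times\{a,i\}^M$. Suppose it gives $(a,i,\dots,i)$. Then for every $k$,
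$$M^{2^i}\nu_0(\bar y_k)<\nu_{i+1}(\bar y_k)=\nu_i(\bar x)\leq M^{2^i-1}\nu_0(\bar x).$$
Hence $\sum_k\nu_0(\bar y_k)<\nu_0(\bar x)$. This is impossible, since every tuple of $S_i$ beginning with $a$ contains another $a$. So $f$ preserves $S_i$.

*There is no witness of arity $M^D$.* For $0\leq\ell\leq D$, let $F_\ell\subseteq B$ be the set of positions of the ones in the binary expansion of $\ell$. Thus $F_0=\emptyset$ and $F_D=B$. For $\ell<D$, put $i=i(\ell)=\min(B\setminus F_\ell)$. Then
$$F_\ell=\{0,\dots,i-1\}\cup T,\qquad F_{\ell+1}=\{i\}\cup T$$
for a set $T$ of elements larger than $i$.

Take the complete $M$-ary tree of depth $D$. Impose $S_{i(\ell)}$ on each node of depth $\ell<D$ and its children. If all children of such a node have values in $F_{\ell+1}$, then the node has a value in $F_\ell$. Since $F_0=\emptyset$, no solution has all its leaves in $B$.

Conversely, any value in $F_\ell$ at a node of depth $\ell$ extends to its children with values in $F_{\ell+1}$. The value $a$ extends by giving $a$ to any prescribed child and $i(\ell)$ to the others. So for each of the $M^D$ leaves, some solution has all other leaves in $B$. Applying an $M^D$-ary witness to these solutions would put all leaves in $B$, a contradiction. ∎

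*Proof of Corollary 3.* Theorem 1 gives
$$\operatorname{ab}(n,m),\ \operatorname{nu}(n,m)\ \leq\ \bigl(2\max(m,3)\bigr)^{3\cdot2^n}.$$
The lower bound for $\operatorname{nu}$ follows from (2) and $\operatorname{nu}\geq3$. For $m\geq3$, the lower bound for $\operatorname{ab}$ is Theorem 2.

For the remaining case, let $k=\operatorname{ab}(n,2)$. We have $k\geq2$, because a proper nonempty absorbing subuniverse has no unary witness. By (2), it is enough to show that $\operatorname{nu}(n,2)\leq nk$.

Suppose that an $n$-element binary structure has an NU polymorphism, but none of arity $nk$. Lemma 6 gives a critical instance with $nk$ tests, all using singletons. Some $k$ of these tests use the same singleton $\{b\}$. For each of them, take a solution passing all other tests. Applying a $k$-ary witness for $\{b\}$ to these $k$ solutions gives a solution passing every test, a contradiction. ∎
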